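\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\xb}{\overline{x}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Ricci flow on quasiprojective manifolds:\\
a scalar proof of a theorem of Lott and Zhang}
\author{Claude}
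\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lott and Zhang proved that the K\"ahler-Ricci flow on the complement of a
divisor preserves cylindrical, bulging and conical spatial asymptotics, and
they gave cohomological conditions for long-time existence. We give a shorter
proof. The three preservation statements all follow from one maximum principle
for the K\"ahler potential. No decay estimate for the curvature is needed.
\end{abstract}

\section{Introduction} \label{intro}

Consider the complement $X = \Xb - D$ of a normal crossings divisor $D$ in a
compact connected complex $n$-fold $\Xb$. The complete Ricci-flat metrics that
Tian and Yau built on such manifolds \cite{TY1,TY2} have three kinds of ends.
Lott and Zhang \cite{LZ2} named them cylindrical, bulging and conical, and
studied the K\"ahler-Ricci flow from an arbitrary metric with such an end. They
had earlier treated cuspidal ends \cite{LZ1}. A metric has ``standard''
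asymptotics if suitable rescalings of it converge smoothly to a model. It has
``superstandard'' asymptotics if, in addition, the unbounded part of its
potential is that of the model. The definitions are recalled in Sections
\ref{cyl}--\ref{con}.

The purpose of this paper is to give a simpler proof of their main theorem
\cite[Theorem 1.1]{LZ2}. We state it together with the description of the
asymptotic data in \cite[Theorems 1.2, 1.3(a), 1.4(a)]{LZ2}.

\begin{thm}[Lott-Zhang] \label{main}
Let $\omega_0$ be a K\"ahler metric on $X$ with cylindrical, bulging or conical
standard spatial asymptotics. Let $\omega(t)$, $0 \le t < T_{\max}$, be the
maximal K\"ahler-Ricci flow from $\omega_0$ with bounded curvature on compact
time intervals.
\begin{enumerate}[\upshape (a)]
\item Each $\omega(t)$ has standard spatial asymptotics of the same type. In
the cylindrical case the radii of the cylinders are constant and the metrics on
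the strata of $D$ move by K\"ahler-Ricci flow. In the other two cases the
asymptotic data do not change.
\item If the asymptotics of $\omega_0$ are superstandard then so are those of
each $\omega(t)$.
\item Suppose that the asymptotics of $\omega_0$ are superstandard. Then
$T_{\max} = \infty$ provided that
\begin{enumerate}[\upshape (i)]
\item $K_{\Xb} + D \ge 0$, in the cylindrical or bulging case, or
\item $K_{\Xb} + (n+1) D \ge 0$, in the conical case.
\end{enumerate}
\end{enumerate}
\end{thm}

We use no result of \cite{LZ1} or \cite{LZ2}. The outside ingredients are Shi's
basic theory of bounded curvature solutions (Theorem \ref{shi}), the pointwise
evolution formulas listed in Appendix \ref{app}, and the interpolation
inequality for $C^m$ norms on a ball.

\subsection{Cylindrical spatial asymptotics}

As in \cite{LZ2}, we take a limit at spatial infinity and identify it by
uniqueness. There this is done with Hamilton's compactness theorem \cite{Ham}
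and the uniqueness theorem of Chen and Zhu \cite{CZ}. We take the limit of the
potential instead, which only requires the Arzel\`a-Ascoli theorem and the
maximum principle. The proof of uniqueness by potentials is that of Chau, Li
and Tam \cite{CLT}.

\subsection{Bulging and conical spatial asymptotics}

The main simplification is here. These asymptotics concern all derivatives of
the metric at a length scale $\eps^{-1/2}$ that tends to infinity, whereas
Shi's estimates only control derivatives at unit scale. Lott and Zhang bridge
the gap by proving that the flow preserves power law decay of every covariant
derivative of the curvature. They give two proofs, which occupy their two
appendices. One is an induction over the curvature evolution equations with a
distance-like weight, following Dai and Ma \cite{DM}. The other rests on a
local curvature estimate that extends work of Sherman and Weinkove \cite{ShW}.
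A compactness argument then recovers the asymptotics.

We replace all of this by a $C^0$ estimate. In a rescaled chart, the equation
for the potential $u$ has diffusion coefficient of size $\eps$. Hence $m$
Picard iterations give an approximate solution $v_m$ with bounded derivatives,
and a polynomial barrier shows that $|u - v_m| \le C \eps^m$. The unit scale
estimates give the crude bound $\|u - v_m\|_{C^{2m}} \le C \eps^{-m}$. Taking
the geometric mean bounds $u$ in $C^m$, which is all that is needed. The
argument does not depend on the shape of the end, so it covers both cases at
once.

Comparison with approximate solutions is a familiar device; see Santoro
\cite{San} for the Tian-Yau metrics. For conical flows, formal expansions
appear in \cite[Section 5]{LZ2}, and L. Chen \cite{Chen} derives a Taylor
expansion from curvature decay. The point here is that the expansion can be
proved first, and makes curvature decay unnecessary.

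\subsection{Long-time existence}

Parts (b) and (c) depend on the pole order of the volume form along $D$. For
(b) we follow the computation in \cite{LZ2}, done once for all three cases. For
(c), Lott and Zhang invoke \cite[Theorem 4.1]{LZ1}, which needs a test function
with bounded derivatives of all orders, and they produce one by elliptic
regularity. It is known from Lee and Tam \cite{LT} that a bounded test function
is enough. We include a direct proof of the case that we need, so that this
part of the work is not left to a citation.

\subsection{Structure of the paper}

Section \ref{back} contains the quoted facts and the maximum principle.
Sections \ref{cyl}, \ref{bul} and \ref{con} treat the cylindrical, bulging and
conical cases. The estimate described above is Proposition \ref{key}. Appendix
\ref{app} proves the long-time existence criterion. The further results of
\cite{LZ2}, on finite singularity times and blowdown limits, are not discussed.

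\section{Background material} \label{back}

The letters $C$ and $c$ denote positive constants that may change from line to
line, and $A \asymp B$ means $cB \le A \le CB$. Convergence of functions and
forms is always smooth convergence on compact sets. A metric has {\em bounded
curvature of all orders} if $|\nabla^l \Rm|$ is bounded for each $l \ge 0$. The
flow equation is $\partial_t \omega = - \Ric(\omega)$, with
$\omega(0) = \omega_0$.

\begin{thm}[Shi] \label{shi}
Let $(X, \omega_0)$ be a complete K\"ahler manifold with bounded curvature.
\begin{enumerate}[\upshape (i)]
\item The flow has a solution with bounded curvature on a time interval whose
length depends only on $n$ and $\sup |\Rm(\omega_0)|$.
\item There is a smooth proper function $\rho : X \to [1, \infty)$ with
$\ddb \rho \le C \omega_0$.
\item If $\omega_0$ has bounded curvature of all orders then, for any solution
on $[0,T]$ with bounded curvature, each $|\nabla^l \Rm|$ is bounded on
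$X \times [0,T]$.
\end{enumerate}
\end{thm}

See \cite{Shi1,Shi2}. For (ii) see also \cite[Lemma 12.30]{Chow}, and for the
version (iii) of the derivative estimates see \cite[Appendix D]{KL}.

The {\em potential} of a solution is
$u(t) = \int_0^t \log \left( \omega(s)^n / \omega_0^n \right) ds$. It satisfies
\begin{equation} \label{pot}
\omega(t) = \omega_0 - t \Ric(\omega_0) + \ddb u, \qquad
\partial_t u = \log \frac{\omega(t)^n}{\omega_0^n}, \qquad u(0) = 0.
\end{equation}
Let $\nabla_0$ be the connection of $\omega_0$. In the setting of (iii), we
have
\begin{equation} \label{unit}
\omega(t) \asymp \omega_0, \qquad |\nabla_0^l u|_{\omega_0} \le C_l
\qquad \text{on } X \times [0,T], \quad l \ge 0.
\end{equation}
Indeed, the first statement follows by integrating the flow equation. The
tensor $\Psi = \nabla - \nabla_0$ vanishes at $t=0$ and satisfies
$\partial_t \Psi = - \nabla \Ric$, with an index raised. Thus
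$\partial_t \nabla_0^l \Psi$ is a polynomial in the $\nabla^i \Rm$ and the
$\nabla_0^j \Psi$ with $j < l$. By induction every $\nabla_0^l \Psi$ is
bounded, hence so is every $\nabla_0^l \omega(t)$ and every $\nabla_0^l u$. By
(\ref{pot}), mixed derivatives of $u$ in space and time are bounded too.

\begin{lemma} \label{mp}
Let $(M, \beta)$ be a K\"ahler $n$-fold, and let
$L = a^{i \overline{j}}(x,t) \partial_i \partial_{\overline{j}}$ with
$0 \le (a^{i \overline{j}}) \le (\beta^{i \overline{j}})$. Suppose that
$\phi \in C^\infty(M \times [0,T])$ satisfies $\phi(\cdot, 0) \le 0$ and
$(\partial_t - L) \phi \le \delta$, for a constant $\delta \ge 0$.
\begin{enumerate}[\upshape (i)]
\item Let $b \in C^\infty(M)$ be positive, with $\ddb b \le A b \beta$ for a
constant $A \ge 0$. If $\phi \le b$ on $(M - Z) \times [0,T]$ for some compact
set $Z$, then $\phi \le e^{nAt} b + \delta t$.
\item If $\beta$ is complete with bounded curvature, and $\phi$ is bounded
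above, then $\phi \le \delta t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $Lb \le nAb$. For $\mu > 0$, the function
$\phi - e^{nAt} b - (\delta + \mu) t$ is therefore a strict subsolution of
$\partial_t - L$. It is nonpositive at $t=0$ and outside $Z$. If it were
positive somewhere, it would attain its maximum at a positive time, which is
impossible. Letting $\mu \to 0$ gives (i). For (ii), apply (i) on each
component of $M$ with $b = \mu \rho$, and let $\mu \to 0$.
\end{proof}

If $\omega, \omega' \ge \beta$ are K\"ahler forms with
$\omega - \omega' = \ddb \phi$, then
\begin{equation} \label{lin}
\log \frac{\omega^n}{(\omega')^n} =
\int_0^1 \tr_{s \omega + (1-s) \omega'} \left( \ddb \phi \right) ds =: L \phi,
\end{equation}
and $L$ is an operator of the kind allowed in Lemma \ref{mp}.

\begin{corollary}[cf. \cite{CLT}] \label{uniq}
Let $\omega_0$ be complete with bounded curvature. There is at most one
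solution on $[0,T]$ that starts at $\omega_0$ and satisfies
$\omega(t) \asymp \omega_0$.
\end{corollary}
\begin{proof}
The difference $\phi$ of the potentials of two such solutions is bounded. By
(\ref{pot}) and (\ref{lin}), $\partial_t \phi = L \phi$. Apply Lemma
\ref{mp}(ii) to $\pm \phi$, with $\beta = c \omega_0$.
\end{proof}

We now return to $X = \Xb - D$. The three kinds of standard asymptotics have a
common form. For each $\xb \in D$ there are locally biholomorphic maps $\Phi_r$
from domains in $\C^n$ to $X$, and numbers $0 < \eps_r \le 1$, such that
\begin{equation} \label{form}
\eps_r \Phi_r^* \omega_0 \text{ converges to a prescribed K\"ahler metric}
\end{equation}
as the parameter $r$ tends to a limit. In each case we will name a compact set
$Z$ whose images $\Phi_r(Z)$, with $r$ confined to any neighborhood of that
limit, cover all points of $X$ near $\xb$. Since $\Xb$ is compact and
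$\eps_r \le 1$, it follows that {\em $\omega_0$ has bounded curvature of all
orders}. The convergence on $Z$ also gives the biLipschitz type of $\omega_0$
near $\xb$. This is recorded in (\ref{cylmod}), (\ref{bulmod}) and
(\ref{conmod}), and shows that $\omega_0$ is complete. Thus the maximal flow is
well defined, and (\ref{unit}) holds for every $T < T_{\max}$.

Finally, fix a Hermitian form $\overline{\omega}$ on $\Xb$ and put
$\Omega = \overline{\omega}^n$. Let $L_D$ be the line bundle of $D$, with
defining section $\sigma$. A Hermitian metric $h$ on $L_D$ has a smooth
curvature form $\Theta \in 2 \pi [D]$, equal to $\ddb \log |\sigma|_h^{-2}$ on
$X$. As in \cite{LZ2}, smooth representatives of a $(1,1)$-class are understood
to differ by $\ddb$ of a smooth function; this is automatic when $\Xb$ is
K\"ahler. We say that a class is $\ge 0$ if for each $\delta > 0$ it has a
smooth representative $\ge - \delta \overline{\omega}$. This includes the
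classes with a semipositive representative, which are the ones used in
\cite{LZ2}.

\section{Cylindrical K\"ahler-Ricci flows} \label{cyl}

Subsection \ref{cylst} proves the cylindrical case of Theorem \ref{main}(a).
Subsection \ref{cylsup} proves a statement about volume forms that gives (b)
and (c), both here and in the next two sections.

The setting is as follows. For $1 \le i \le k$, there is a holomorphic fibering
$f_i : \Xb \to C_i$ over a curve, and a point $s_i \in C_i$. Put
$D_i = f_i^{-1}(s_i)$ and $D = \bigcup_i D_i$. For each nonempty
$I \subset \{1, \ldots, k\}$, the point $(s_i)_{i \in I}$ is assumed to be a
regular value of $(f_i)_{i \in I}$. The strata of $D$ are the manifolds
$D_I^{\Int} = \bigcap_{i \in I} D_i - \bigcup_{i \notin I} D_i$. Fix a
coordinate on $C_i$ centered at $s_i$, and let $z_i$ be its pullback.

\subsection{Cylindrical standard spatial asymptotics} \label{cylst}

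Put $m = |I|$. An {\em adapted chart} at $\xb \in D_I^{\Int}$ is a coordinate
polydisk centered at $\xb$, disjoint from $D_i$ for $i \notin I$, with
coordinates $(z,w)$ where $z = (z_i)_{i \in I}$. Let $W \subset D_I^{\Int}$ be
its slice $\{z = 0\}$. For $r \in (\R^+)^m$, put $\Phi_r(z,w) = (rz, w)$, with
componentwise multiplication. On any compact subset of $(\C^*)^m \times W$,
this is defined for small $r$.

\begin{defin}
Let $c_i$ be positive numbers and let $\omega_I$ be complete K\"ahler metrics
on the strata $D_I^{\Int}$. A K\"ahler metric $\omega$ on $X$ has
{\em cylindrical standard spatial asymptotics} with data
$(\{c_i\}, \{\omega_I\})$ if, in each adapted chart,
\begin{equation} \label{cyldef}
\lim_{r \to 0} \Phi_r^* \omega =
\sum_{i \in I} 2 c_i \sqrt{-1} \, \frac{dz_i \wedge d\overline{z}_i}{|z_i|^2}
+ \omega_I.
\end{equation}
\end{defin}

This is (\ref{form}) with $\eps_r = 1$. Take $Z$ to be the product of the torus
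$\{|z_i| = 1\}$ with a small closed $w$-polydisk. Then near $\xb$,
\begin{equation} \label{cylmod}
\omega \asymp \sum_{i \in I} \frac{|dz_i|^2}{|z_i|^2} + |dw|^2.
\end{equation}

\begin{proposition} \label{cylprop}
Let $\omega_0$ have cylindrical standard spatial asymptotics with data
$(\{c_i\}, \{\omega_I\})$, and let $T < T_{\max}$. Then the bounded curvature
flow $\omega_I(t)$ from each $\omega_I$ exists on $[0,T]$. For $t \le T$, the
metric $\omega(t)$ has cylindrical standard spatial asymptotics with data
$(\{c_i\}, \{\omega_I(t)\})$.
\end{proposition}
\begin{proof}
Fix $I$. Let $\beta$ be the right-hand side of (\ref{cyldef}), regarded as a
metric on $M = (\C^*)^m \times D_I^{\Int}$. It is complete, and it inherits a
curvature bound from $\omega_0$.

Cover $D_I^{\Int}$ by countably many adapted charts, including any prescribed
one, and let $r_j \to 0$. By (\ref{unit}) and the Arzel\`a-Ascoli theorem,
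there is a subsequence along which $u(r_j z, w, t)$ converges in each of these
charts, for $t \in [0,T]$. A change of adapted chart has the form
$(z,w) \mapsto (z, g(z,w))$, and $g(r_j z, w) \to g(0,w)$. So the limits fit
together to give a smooth function $u_\infty$ on $M \times [0,T]$. By
(\ref{pot}), $\Phi_{r_j}^* \omega(t)$ converges to
\[
\omega_\infty(t) = \beta - t \Ric(\beta) + \ddb u_\infty.
\]
This is a flow from $\beta$ with potential $u_\infty$. It has bounded curvature
and satisfies $\omega_\infty(t) \asymp \beta$.

By Corollary \ref{uniq}, $\omega_\infty$ does not depend on the choices made.
Hence $\Phi_r^* \omega(t) \to \omega_\infty(t)$ as $r \to 0$. The group
$(\C^*)^m$ acts on $(M, \beta)$ by holomorphic isometries. By the same
corollary it preserves $\omega_\infty$, and therefore also $u_\infty$. So
$u_\infty$ is a function on $D_I^{\Int} \times [0,T]$, and $\omega_\infty(t)$
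is the product of the original flat cylinders with
$\omega_I - t \Ric(\omega_I) + \ddb u_\infty$. This last factor is then the
complete bounded curvature flow from $\omega_I$.
\end{proof}

\subsection{Cylindrical superstandard spatial asymptotics} \label{cylsup}

Let $\sigma_i$ be the defining section of the line bundle of $s_i \in C_i$, and
let $h_i$ be a Hermitian metric on that bundle.

\begin{defin}
A metric $\omega$ with cylindrical standard spatial asymptotics is
{\em superstandard} with respect to $\{h_i\}$ if
\begin{equation} \label{super}
\omega = \eta + \ddb (P + H)
\end{equation}
for some smooth closed $(1,1)$-form $\eta$ on $\Xb$ and some
$H \in C^\infty(X) \cap L^\infty(X)$, where
$P = \sum_i c_i f_i^* \log^2 |\sigma_i|_{h_i}^{-2}$.
\end{defin}

The next proposition holds for any $D$ and does not use the fiberings.

\begin{proposition} \label{vol}
Let $\omega_0$ be a complete K\"ahler metric on $X$ with bounded curvature of
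all orders. Suppose that for some number $a$,
\begin{equation} \label{pole}
\omega_0 \ge c \, \overline{\omega} \qquad \text{and} \qquad
\omega_0^n \asymp |\sigma|_h^{-2a} \, \Omega.
\end{equation}
Put $\theta = a \Theta - \Ric(\Omega)$, a smooth closed form on $\Xb$ that
represents $2 \pi [K_{\Xb} + aD]$.
\begin{enumerate}[\upshape (i)]
\item For each $t < T_{\max}$, we have
$\omega(t) = \omega_0 + t \theta + \ddb H_t$ with
$H_t \in C^\infty(X) \cap L^\infty(X)$. In particular, if $\omega_0$ has the
form (\ref{super}) for some function $P$, then so does $\omega(t)$, with the
same $P$.
\item If $K_{\Xb} + aD \ge 0$ then $T_{\max} = \infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
The function $f = \log \left( |\sigma|_h^{2a} \omega_0^n / \Omega \right)$ is
bounded, and $- \Ric(\omega_0) = \theta + \ddb f$. By (\ref{pot}), statement
(i) holds with $H_t = tf + u(t)$.

For (ii), let $0 < T < \infty$. Since $\omega_0 \ge c \, \overline{\omega}$,
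there is some $\psi \in C^\infty(\Xb)$ with
$T(\theta + \ddb \psi) \ge - \frac12 \omega_0$. The bounded function
$F = T(\psi - f)$ satisfies
\[
\omega_0 - T \Ric(\omega_0) + \ddb F = \omega_0 + T (\theta + \ddb \psi)
\ge \tfrac12 \omega_0.
\]
Now apply Proposition \ref{exist}.
\end{proof}

\begin{corollary} \label{cylcor}
Theorem \ref{main} holds in the cylindrical case.
\end{corollary}
\begin{proof}
Part (a) is Proposition \ref{cylprop}. By (\ref{cylmod}), condition
(\ref{pole}) holds with $a = 1$. Parts (b) and (c) follow from (a) and
Proposition \ref{vol}.
\end{proof}

\section{Bulging K\"ahler-Ricci flows} \label{bul}

In Subsection \ref{resc} we show that the flow preserves any condition of the
form (\ref{form}) in which $\eps_r \to 0$. Subsections \ref{bulst} and
\ref{bulsup} apply this to bulging ends.

\subsection{The potential in a rescaled chart} \label{resc}

\begin{proposition} \label{key}
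Let $(X, \omega_0)$ be a complete K\"ahler manifold with bounded curvature of
all orders, and let $T < T_{\max}$. Let $U \subset \C^n$ be open, let
$\Phi_j : U \to X$ be locally biholomorphic maps, and let $\eps_j \to 0$ be
positive numbers. Suppose that $\gamma_j = \eps_j \Phi_j^* \omega_0$ converges
to a K\"ahler metric $\gamma_\infty$ on $U$.

Then on each compact subset of $U$, every spatial derivative of $\Phi_j^* u(t)$
is bounded uniformly in $j$ and $t \in [0,T]$. Consequently
$\eps_j \Phi_j^* \omega(t) \to \gamma_\infty$ for all $t \in [0,T]$.
\end{proposition}
\begin{proof}
Fix balls $B' \Subset B \Subset U$. We omit $j$ and $\Phi_j^*$ from the
notation and take $j$ large. Constants are independent of $j$ and $t$. The
symbol $O(\eps^k)$ denotes a function or form whose $C^l(B)$ norm is at most
$C_l \eps^k$, for every $l$. For a function $v$ on $B \times [0,T]$, put
\[
\gamma[v] = \gamma + \eps \left( - t \Ric(\gamma) + \ddb v \right), \qquad
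\cN(v) = \log \frac{\gamma[v]^n}{\gamma^n}.
\]
Since the Ricci form is scale invariant, (\ref{pot}) says that
\[
\eps \, \omega(t) = \gamma[u], \qquad \partial_t u = \cN(u).
\]
Thus the last assertion follows from the first, and it is enough to bound $u$
in $C^m(B')$ for each $m \ge 1$.

\medskip
{\em Step 1: Approximate solutions.}
If $v = O(1)$ then $\gamma[v] = \gamma + O(\eps)$ is positive and
$\cN(v) = O(\eps)$. If also $v' = O(1)$ and $v - v' = O(\eps^k)$, then
(\ref{lin}) gives $\cN(v) - \cN(v') = O(\eps^{k+1})$. Define
\[
v_0 = 0, \qquad v_{m+1}(t) = \int_0^t \cN(v_m) \, ds.
\]
By induction, $v_m = O(\eps)$ and
\begin{equation} \label{approx}
\cN(v_m) - \partial_t v_m = \partial_t (v_{m+1} - v_m) = O(\eps^{m+1}).
\end{equation}
From now on fix $m \ge 1$ and put $\phi = u - v_m$.

\medskip
{\em Step 2: The barrier.}
Let $\omega_E = \ddb |x|^2$ be the Euclidean form. The metrics
$\eps^{-1} \gamma[u]$ and $\eps^{-1} \gamma[v_m]$ differ by $\ddb \phi$. Both
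are at least $\beta = c \, \eps^{-1} \omega_E$; for the first, this is because
$\omega(t) \asymp \omega_0$. With $L$ as in (\ref{lin}), equation
(\ref{approx}) gives
\[
|(\partial_t - L) \phi| \le C \eps^{m+1}, \qquad \phi(\cdot, 0) = 0.
\]
Given $p \in B'$, put $q(x) = |x-p|^2 + \eps$ and $b = \Lambda q^m$. By
(\ref{unit}), $|\phi| \le C$. So we can choose $\Lambda$, independently of $j$
and $p$, such that $|\phi| \le b$ outside a fixed compact neighborhood of
$\overline{B'}$ in $B$. Since
$\sqrt{-1} \, \partial q \wedge \overline{\partial} q \le q \, \omega_E$ and
$q \ge \eps$,
\[
\ddb b \le \Lambda m^2 q^{m-1} \omega_E \le m^2 \eps^{-1} b \, \omega_E
= \frac{m^2}{c} \, b \beta.
\]
Apply Lemma \ref{mp}(i) to $\pm \phi$ on $B$, with $A = m^2/c$, and evaluate at
$p$. As $b(p) = \Lambda \eps^m$, we obtain
\begin{equation} \label{small}
\| \phi(t) \|_{C^0(B')} \le C \eps^m.
\end{equation}

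\medskip
{\em Step 3: Interpolation.}
The metrics $\gamma$ and $\omega_0$ have the same connection, so (\ref{unit})
gives $|\nabla_0^l u|_\gamma \le C_l \eps^{-l/2}$. Since $\gamma$ converges
smoothly to $\gamma_\infty$, and $v_m = O(\eps)$, this implies
\begin{equation} \label{crude}
\| \phi(t) \|_{C^{2m}(B')} \le C \eps^{-m}.
\end{equation}
Every smooth function on a closed ball satisfies the classical inequality
$\| \phi \|_{C^m}^2 \le C \| \phi \|_{C^0} \| \phi \|_{C^{2m}}$, where $C$
depends only on $m$ and the ball \cite[Theorem A.5]{Hor}. By (\ref{small}) and
(\ref{crude}), $\phi(t)$ is bounded in $C^m(B')$. Hence so is
$u = \phi + v_m$.
\end{proof}

\subsection{Bulging standard spatial asymptotics} \label{bulst}

Here and in Section \ref{con}, the divisor $D$ is smooth. An {\em adapted
chart} at $\xb \in D$ now means coordinates
$(z,w) \in \Delta \times \Delta^{n-1}$, centered at $\xb$, in which
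$D = \{z = 0\}$; here $\Delta$ is the unit disk. For $r \ge 1$, put
\[
\Phi_r(\zeta, w) = \left( e^{\sqrt{-1} \, r \zeta - r^2/2}, w \right).
\]
This map is locally biholomorphic on $\{|\zeta| < r/2\} \times \Delta^{n-1}$.

\begin{defin}
Let $\omega_D$ be a K\"ahler metric on $D$, and let $N > 0$. A K\"ahler metric
$\omega$ on $X$ has {\em bulging standard spatial asymptotics} with data
$(\omega_D, N)$ if, in each adapted chart,
\[
\lim_{r \to \infty} r^{-2/N} \Phi_r^* \omega =
\frac12 \left( \frac{N+1}{N} \right)^2
\left( \sqrt{-1} \, d\zeta \wedge d\overline{\zeta} + N \omega_D \right)
\quad \text{on } \C \times \Delta^{n-1}.
\]
\end{defin}

This is (\ref{form}) with $\eps_r = r^{-2/N}$. Take $Z$ to be the product of
the real interval $[-1,1]$ with a small closed $w$-polydisk. For $r \ge \pi$,
the interval is mapped onto the circle $\lambda = r^2$, where
$\lambda = \log |z|^{-2}$. Since $dz/z = \sqrt{-1} \, r \, d\zeta$, near $\xb$
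we have
\begin{equation} \label{bulmod}
\omega \asymp \lambda^{1/N}
\left( \frac{|dz|^2}{\lambda |z|^2} + |dw|^2 \right).
\end{equation}

\begin{proposition} \label{bulprop}
If $\omega_0$ has bulging standard spatial asymptotics with data
$(\omega_D, N)$, then so does $\omega(t)$ for each $t < T_{\max}$.
\end{proposition}
\begin{proof}
Given $S < \infty$ and $r_j \to \infty$, apply Proposition \ref{key} to the
maps $\Phi_{r_j}$ on $U = \{|\zeta| < S\} \times \Delta^{n-1}$, with
$\eps_j = r_j^{-2/N}$.
\end{proof}

\subsection{Bulging superstandard spatial asymptotics} \label{bulsup}

For superstandard asymptotics, the setting of \cite[Section 4.3]{LZ2} is that
$D$ is ample, $h$ has positive curvature form $\Theta$, and $N = n$.

\begin{defin}
A metric $\omega$ with bulging standard spatial asymptotics is
{\em superstandard} with respect to $h$ if its data are $(\Theta|_D, n)$ and it
has the form (\ref{super}) with
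$P = \frac{n+1}{2} \left( \log |\sigma|_h^{-2} \right)^{(n+1)/n}$.
\end{defin}

\begin{corollary} \label{bulcor}
Theorem \ref{main} holds in the bulging case.
\end{corollary}
\begin{proof}
Part (a) is Proposition \ref{bulprop}. The metric in (\ref{bulmod}) has
determinant $\lambda^{n/N - 1} |z|^{-2}$. So when $N = n$, condition
(\ref{pole}) holds with $a = 1$. Parts (b) and (c) follow from (a) and
Proposition \ref{vol}.
\end{proof}

\section{Conical K\"ahler-Ricci flows} \label{con}

The conical case needs no further analysis. We recall the definitions and apply
Propositions \ref{key} and \ref{vol}.

\subsection{Conical standard spatial asymptotics}

In an adapted chart, put $\Phi_r(z,w) = (rz, w)$ for $0 < r \le 1$, on
$\Delta^* \times \Delta^{n-1}$. Let $h_D$ be the restriction of $h$ to $D$. Put
$|z|_h^2 = h_D(w) |z|^2$, where $h_D(w)$ is the squared length of the frame
$\sigma / z$ at $(0,w)$.

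\begin{defin}
Let $\omega_D$ be a K\"ahler metric on $D$. A K\"ahler metric $\omega$ on $X$
has {\em conical standard spatial asymptotics} with data $(\omega_D, h_D)$ if,
in each adapted chart and up to a constant rescaling of $z$,
\[
\lim_{r \to 0} r^2 \Phi_r^* \omega = |z|_h^{-2}
\left( \sqrt{-1} \, \partial \log |z|_h^2 \wedge
\overline{\partial} \log |z|_h^2 + \omega_D \right).
\]
\end{defin}

(The arXiv version of \cite{LZ2} prints the factor as $r^{-2}$. The right-hand
side is homogeneous of degree $-2$ under $\Phi_r$, so the intended factor is
$r^2$.) This is (\ref{form}) with $\eps_r = r^2$. Take $Z$ to be the product of
the circle $\{|z| = \frac12\}$ with a small closed $w$-polydisk. Then near
$\xb$,
\begin{equation} \label{conmod}
\omega \asymp |z|^{-2} \left( \frac{|dz|^2}{|z|^2} + |dw|^2 \right).
\end{equation}

\begin{proposition} \label{conprop}
If $\omega_0$ has conical standard spatial asymptotics with data
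$(\omega_D, h_D)$, then so does $\omega(t)$ for each $t < T_{\max}$.
\end{proposition}
\begin{proof}
Given $r_j \to 0$, apply Proposition \ref{key} to the maps $\Phi_{r_j}$ on
$U = \Delta^* \times \Delta^{n-1}$, with $\eps_j = r_j^2$.
\end{proof}

\subsection{Conical superstandard spatial asymptotics}

As in \cite[Section 5.4]{LZ2}, let $D$ be ample and let $h$ have positive
curvature form $\Theta$.

\begin{defin}
A metric $\omega$ with conical standard spatial asymptotics is
{\em superstandard} with respect to $(h,k)$, where $k \in \R$, if its data are
$(\Theta|_D, h_D)$ and it has the form (\ref{super}) with
$P = |\sigma|_h^{-2} + k \log |\sigma|_h^{-2}$.
\end{defin}

\begin{corollary} \label{concor}
Theorem \ref{main} holds in the conical case. If $\omega_0$ is superstandard
with respect to $(h,k)$, then $\omega(t)$ is superstandard with respect to
$(h, k + nt)$.
\end{corollary}
\begin{proof}
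Part (a) is Proposition \ref{conprop}. By (\ref{conmod}), condition
(\ref{pole}) holds with $a = n+1$. Parts (b) and (c) follow from (a) and
Proposition \ref{vol}. To obtain the coefficient $k + nt$ used in \cite{LZ2},
move $nt \, \Theta = nt \, \ddb \log |\sigma|_h^{-2}$ from the smooth form
$\eta + t \theta$ into the potential.
\end{proof}

Corollaries \ref{cylcor}, \ref{bulcor} and \ref{concor} together give Theorem
\ref{main}.

\begin{remark}
The proof of part (c) used only (\ref{pole}). So (c) remains true for metrics
whose asymptotics are merely standard, with $N = n$ in the bulging case, and
$D$ need not be ample.
\end{remark}

\appendix

\section{A criterion for long-time existence} \label{app}

We prove the criterion used in Proposition \ref{vol}. Results of this kind are
due to Tian and Zhang \cite{TZ} on compact manifolds, and to Lott and Zhang
\cite{LZ1} and Lee and Tam \cite{LT} on complete ones. The proof is an
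arrangement of known estimates. The function $Q$ below comes from \cite{TZ}.
Pairing it with Yau's Schwarz lemma makes lower bounds on $u$ and
$\partial_t u$ unnecessary. The second step is the Calabi-Yau third order
estimate followed by the usual curvature estimate; compare \cite{SW,Yu}. No
cutoff functions are needed.

Write $\Box = \partial_t - \tr_{\omega(t)} \ddb$, let $R = \tr_\omega \Ric$,
and put $S = |\nabla - \nabla_0|^2$, with norms taken in $\omega = \omega(t)$.
We use the following pointwise formulas from \cite[Section 2]{SW}. If
$\kappa > 0$ is an upper bound for the bisectional curvature of $\omega_0$,
then
\begin{equation} \label{ev1}
\Box R = |\Ric|^2, \qquad
\Box \log \tr_\omega \omega_0 \le \kappa \tr_\omega \omega_0.
\end{equation}
If $\omega \asymp \omega_0$, and $\Rm(\omega_0)$ and $\nabla_0 \Rm(\omega_0)$
are bounded, then with constants depending only on these bounds and $n$,
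\begin{align}
\Box \tr_{\omega_0} \omega & \le - c S + C, \label{ev2} \\
\Box S & \le - \tfrac12 |\Rm|^2 + C S + C, \label{ev3} \\
\Box |\Rm|^2 & \le - |\nabla \Rm|^2 - |\overline{\nabla} \Rm|^2 + C |\Rm|^3.
\label{ev4}
\end{align}
Here and below, $\nabla$ and $\overline{\nabla}$ stand for the $(1,0)$ and
$(0,1)$ parts of the covariant derivative.

\begin{proposition} \label{exist}
Let $(X, \omega_0)$ be a complete K\"ahler manifold with bounded curvature of
all orders. Suppose that for each $0 < T < \infty$ there is a bounded function
$F \in C^\infty(X)$ with
$\omega_0 - T \Ric(\omega_0) + \ddb F \ge \frac12 \omega_0$. Then
$T_{\max} = \infty$.
\end{proposition}
\begin{proof}
Assume that $T = T_{\max}$ is finite, and take the corresponding $F$. On each
interval $[0,T']$ with $T' < T$, the functions below are bounded and
$\omega \asymp \omega_0$, so Lemma \ref{mp}(ii) applies to $\Box$. The bounds
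that it yields do not depend on $T'$.

\medskip
{\em Step 1: The metric.}
By (\ref{ev1}), $R \ge -C$. Since $\partial_t^2 u = - R$, both $\partial_t u$
and $u$ are bounded above on $X \times [0,T)$. Hence so is
\[
Q = (T-t) \, \partial_t u + u + nt - F.
\]
From (\ref{pot}),
\[
\Box \, \partial_t u = - \tr_\omega \Ric(\omega_0), \qquad
\Box u = \partial_t u - n +
\tr_\omega \left( \omega_0 - t \Ric(\omega_0) \right).
\]
Therefore
\[
\Box Q = \tr_\omega \left( \omega_0 - T \Ric(\omega_0) + \ddb F \right)
\ge \tfrac12 \tr_\omega \omega_0.
\]
By (\ref{ev1}), $\Box \left( \log \tr_\omega \omega_0 - 2 \kappa Q \right)
\le 0$. The function in parentheses starts at $\log n + 2 \kappa F$, so
$\log \tr_\omega \omega_0 \le 2 \kappa Q + C \le C$. Thus
$\omega \ge c \, \omega_0$. Also
$\omega^n = e^{\partial_t u} \omega_0^n \le C \omega_0^n$. Together these give
$\omega \asymp \omega_0$, uniformly on $X \times [0,T)$.

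\medskip
{\em Step 2: The curvature.}
Put $G = (1 + |\Rm|^2)^{1/2}$. Using (\ref{ev4}) and
$\left| \nabla |\Rm|^2 \right|^2 \le
2 |\Rm|^2 \left( |\nabla \Rm|^2 + |\overline{\nabla} \Rm|^2 \right)$, we get
\[
\Box G = \frac{\Box |\Rm|^2}{2G} +
\frac{\left| \nabla |\Rm|^2 \right|^2}{4 G^3} \le C |\Rm|^2.
\]
Choose a large constant $A_1$, and then a large constant $A_2$. By (\ref{ev3})
and (\ref{ev2}),
\[
\Box \left( G + A_1 S + A_2 \tr_{\omega_0} \omega \right) \le C.
\]
Hence $|\Rm|$ is bounded on $X \times [0,T)$. Now restart the flow at a time
close to $T$. By Theorem \ref{shi}(i) and Corollary \ref{uniq}, it extends past
$T$ with bounded curvature, contrary to the definition of $T_{\max}$.
\end{proof}

\end{document}
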